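\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}

\title{Fully Interactive Testing under Information Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformity testing of discrete distributions under local information
constraints when users may speak many times. Tight bounds were known for
protocols in which each user speaks once. We extend the general lower bound of
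Acharya, Canonne, Liu, Sun, and Tyagi to fully interactive protocols, at the
price of a second term that we show to be necessary. Under local differential
privacy, we prove that the known rate remains optimal. Under communication
constraints it does not: returning to users can improve the dependence on the
number of available messages almost quadratically. We determine the resulting
sample complexity up to constant factors when messages are counted, and up to
polylogarithmic factors when bits are counted.
\end{abstract}

\section{Introduction}

A statistician whose data is held by many users often sees only a short or a
privatized message about each sample. The cost of such local constraints for
goodness-of-fit testing is known when every user speaks once. Acharya, Canonne,
Liu, Sun, and Tyagi~\cite{ACLST} proved a lower bound for arbitrary constraints
in this setting. It shows that, under communication or privacy constraints,
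letting users read earlier messages is no better than giving them shared
randomness. Their argument does not cover protocols that return to a user,
which raises the following question.

\begin{quote}\it
If users may speak repeatedly, and the constraint applies to everything that
each of them says, can we test with fewer users?
\end{quote}

We show that the answer is no for local privacy and yes for communication
constraints, and we quantify the gain. The gain comes from finding users who
hold the same sample. Our lower bounds show that any gain must come from such
collisions, and they limit how cheaply collisions can be found.

\subsection{The setting}

Each of $n$ users holds an independent sample from an unknown distribution $p$
on $[2k]$. A constraint is a family $\cW$ of channels with input alphabet
$[2k]$. The two main examples are as follows.
\begin{itemize}
\item \emph{Communication constraints.} $\cW_\ell$ consists of the channels
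with at most $2^\ell$ outputs.
\item \emph{Local differential privacy (LDP).} $\cW_\varrho$ consists of the
channels with $W(y\mid x)\le e^{\varrho}W(y\mid x')$ for all $x,x',y$.
\end{itemize}
All protocols may use public coins. We distinguish three classes.

\head{Sequentially interactive protocols.} The users speak once each, in order.
Each applies a channel from $\cW$, chosen after seeing the earlier messages.

\head{Fully interactive protocols.} Once the public coins are fixed, the
protocol is a finite rooted tree.\footnote{For the lower bounds, countable
alphabets and almost surely finite depth reduce to this case. Merging rare
messages and stopping early changes the error arbitrarily little and only
post-processes the induced channels. Private coins kept between turns add
nothing, since given the past the next message still depends on the speaker's
sample alone.} Each internal node has an owner, who passes their sample through
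a channel attached to that node to select a child. The leaf $\tau$ that is
reached is the transcript. An \emph{environment} for user $j$ is a choice of
one child at every node that $j$ does not own. It induces a channel from the
sample of $j$ to the leaves. The protocol \emph{uses $\cW$} if all induced
channels belong to $\cW$, up to renaming outputs and ignoring those that never
occur. For sequential protocols this is the usual requirement. For
$\cW_\varrho$ it says that the whole transcript is private, as in~\cite{JMNR}.

\head{$\ell$-bit blackboard protocols.} These are the fully interactive
protocols in which every message is one bit and each user owns at most $\ell$
nodes on any path from the root. This is the model of~\cite{HOW,BHO}. Every
such protocol uses $\cW_\ell$.

\medskip
In \emph{$(2k,\eps)$-uniformity testing}, a server sees the transcript and the
public coins. It must accept if $p$ is the uniform distribution $u$, and reject
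if $p$ is at total variation distance at least $\eps$ from $u$, in both cases
with probability at least $99/100$. The \emph{sample complexity} is the least
$n$ for which this is possible. Throughout, $k\ge2$, $0<\eps\le1/10$, and
$1\le\ell\le\log k$.

\subsection{Our results}

Let $\op{\cW}$ and $\nuc{\cW}$ be the suprema over $W\in\cW$ of the operator
and nuclear norms of the channel information matrix $H(W)$, recalled
in~\eqref{eq:H}. The testing theorem of~\cite{ACLST} states that sequentially
interactive protocols need
\begin{equation}\label{eq:old}
\Omega\Big(\frac{k}{\eps^2\sqrt{\op{\cW}\nuc{\cW}}}\Big)
\end{equation}
users. For communication constraints the relevant parameter is
\[
\Lambda=2^\ell\eps^4 ,
\]
and the sequential sample complexity is $\Theta(k/\sqrt\Lambda)$.
Table~\ref{tab} compares these bounds with ours.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2}
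\caption{Sample complexity of uniformity testing. The first row gives lower
bounds. The other rows give matching upper and lower bounds.}\label{tab}
\begin{tabular}{|c|c|c|}\hline
& Sequentially interactive (known) & Fully interactive (this paper)\\\hline\hline
General & $\frac{k}{\eps^2\sqrt{\op{\cW}\nuc{\cW}}}$ &
$\min\Big\{\frac{k}{\eps^2\sqrt{\op{\cW}\nuc{\cW}}},
\frac{k}{\eps^4\nuc{\cW}\log^2k}\Big\}$\\\hline
Privacy, $\varrho\le1$ & $k/(\eps^2\varrho^2)$ & $k/(\eps^2\varrho^2)$\\\hline
Communication, $\Lambda\le4$ & $k/\sqrt\Lambda$ & $k/\sqrt\Lambda$\\\hline
$2^\ell$ messages, $\Lambda\ge4$ & $k/\sqrt\Lambda$ &
$\frac{\sqrt k}{\eps^2}+\frac{k\log\Lambda}{\Lambda}$\\\hline
$\ell$ bits, $\Lambda\ge4$ & $k/\sqrt\Lambda$ &
$\frac{\sqrt k}{\eps^2}+\frac k\Lambda
2^{\sqrt{\alpha\log\Lambda}\pm O(\log\log\Lambda)}$\\\hline
\end{tabular}
\end{table}

\paragraph{General constraints} Our first result applies to every channel
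family.

\begin{theorem}\label{thm:general}
The sample complexity of $(2k,\eps)$-uniformity testing with fully interactive
protocols using $\cW$ is
\[
\Omega\Big(\min\Big\{\frac{k}{\eps^2\sqrt{\op{\cW}\nuc{\cW}}},\
\frac{k}{\eps^4\nuc{\cW}\log^2k}\Big\}\Big).
\]
\end{theorem}

Thus~\eqref{eq:old} holds unchanged for fully interactive protocols whenever
$\eps^4\log^4k\le\op{\cW}/\nuc{\cW}$. Theorem~\ref{thm:comm} below shows that
the second term cannot be dropped.

\paragraph{Local privacy} Here no second term is needed.

\begin{theorem}\label{thm:ldp}
For every $\varrho>0$, fully interactive $(2k,\eps)$-uniformity testing using
$\cW_\varrho$ requires
$\Omega\big(k/(\eps^2e^{\varrho/2}\tanh^2(\varrho/2))\big)$ users. For
$\varrho\le1$ the sample complexity is $\Theta(k/(\eps^2\varrho^2))$.
\end{theorem}

\paragraph{Communication constraints} Full interaction starts to help when
$\Lambda$ exceeds a constant.

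\begin{theorem}\label{thm:comm}
The sample complexity of fully interactive $(2k,\eps)$-uniformity testing using
$\cW_\ell$ is
\[
\Theta\Big(\frac{k}{\sqrt\Lambda}\Big)\ \text{ if }\Lambda\le4,
\qquad
\Theta\Big(\frac{\sqrt k}{\eps^2}+\frac{k\log\Lambda}{\Lambda}\Big)\
\text{ if }\Lambda\ge4 .
\]
\end{theorem}

We have $\op{\cW_\ell}=O(1)$ and
$\nuc{\cW_\ell}=O(2^\ell)$~\cite{ACLST,ACT1}. So~\eqref{eq:old} is false for
fully interactive protocols, and the second term of
Theorem~\ref{thm:general} cannot be raised by more than a factor $O(\log^3k)$.

If bits are counted, every turn costs at least one of them, and the answer
changes. Let
\[
\alpha=\int_0^1\frac{dt}{1-2^{-1/t}}\approx1.38 .
\]

\begin{theorem}\label{thm:bits}
The sample complexity $n^*$ of $(2k,\eps)$-uniformity testing with $\ell$-bit
blackboard protocols is $\Theta(k/\sqrt\Lambda)$ if $\Lambda\le4$. If
$\Lambda\ge4$, then for an absolute constant $C$,
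\[
\frac{\sqrt k}{\eps^2}+\frac{k}{\Lambda}\cdot
\frac{2^{\sqrt{\alpha\log\Lambda}}}{\log\Lambda}
\ \lesssim\ n^*\ \lesssim\
\frac{\sqrt k}{\eps^2}+\frac{k}{\Lambda}\cdot
2^{\sqrt{\alpha\log\Lambda}}(\log\Lambda)^C .
\]
\end{theorem}

For constant $\eps$, therefore, $\frac12\log k+O(\sqrt{\log k})$ bits per user
suffice to test with $O(\sqrt k)$ users, as if there were no constraint. With
the same budget, sequential protocols need $k^{3/4-o(1)}$ users.

Theorem~\ref{thm:comm}, and Theorem~\ref{thm:ldp} for $\varrho\le1$, are tight
up to constants. We do not know whether the factor $\log^2k$ in
Theorem~\ref{thm:general} is needed, and we have not determined the power of
$\log\Lambda$ in Theorem~\ref{thm:bits}.

\subsection{Prior work}

\paragraph{Testing when users speak once} Noninteractive testing under local
constraints was studied in~\cite{ACT1,ACT2,ACT3}, and the matrix $H(W)$ comes
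from~\cite{ACT1}. Tight sequential lower bounds under LDP are due to Amin,
Joseph, and Mao~\cite{AJM} and to Berrett and Butucea~\cite{BB}. The work
closest to ours is~\cite{ACLST}. We follow its plan of bounding the testing
divergence through the posterior mean of the perturbation, and bounding that
mean by per-coordinate information. Its conclusion is sometimes quoted as
covering blackboard protocols too~\cite[Section~2.1]{Vuu}. It is proved only
for sequential protocols, and Theorem~\ref{thm:bits} shows that it does not
extend.

\paragraph{Fully interactive protocols} Lower bounds for \emph{estimation} with
fully interactive protocols appear in~\cite{HOW,BHO,DR,ACST}.
Lemma~\ref{lem:coord} is a bound of that kind, for which we claim no novelty.
The device of changing one user's distribution at a time goes back to
Jayram~\cite{Jay} and Braverman et al.~\cite{BGMNW}. Joseph, Mao, Neel, and
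Roth~\cite{JMNR} separated full from sequential interaction under LDP for other
problems, and showed that it does not help in testing simple hypotheses.
Diakonikolas, Gouleakis, Kane, and Rao~\cite{DGKR} studied the total
communication needed for uniformity testing. Their lower bounds assume that no
user is revisited. We know of no earlier tight bound for fully interactive
uniformity testing under either of our constraints.

\paragraph{Techniques} Our test estimates a count of collisions between two
groups of samples, as in~\cite{DGKR}. It isolates the collisions by a process
resembling the leaf removal of Karp and Sipser~\cite{KS}.
Lemma~\ref{lem:op} is a chaining bound in the spirit of Rudelson~\cite{Rud},
for vectors that are not independent. Lemma~\ref{lem:messages} uses
Burkholder's method of separately concave functions~\cite{Bur}.

\section{Preliminaries}

Logarithms written $\log$ are binary. Divergence and mutual information are in
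nats. The notation $\lesssim$ hides absolute constants, and $\mu=n/k$. We often
use
\begin{equation}\label{eq:ln}
\eta+\eta^2/3\le-\ln(1-\eta)\le\eta+\eta^2\qquad(|\eta|\le1/2).
\end{equation}
We rely on three known facts about $(2k,\eps)$-uniformity testing. It requires
$\Omega(\sqrt k/\eps^2)$ samples without constraints~\cite{Pan}. Noninteractive
public-coin protocols solve it with $O(k/\sqrt\Lambda)$ users sending $\ell$
bits each~\cite{ACT2}. They also solve it with $O(k/(\eps^2\varrho^2))$ users
under $\varrho$-LDP for $\varrho\le1$~\cite{ACT3}.

\paragraph{Fully interactive protocols} Fix the public coins. For a node $v$,
let $f_j(v,a)\in[0,1]$ be the product of the probabilities with which user $j$,
holding $a$, sends their messages on the path to $v$. If the samples are
independent with laws $p_1,\dots,p_n$, then $v$ is reached with probability
\begin{equation}\label{eq:rect}
\prod_j\ip{p_j}{f_j(v,\cdot)} .
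\end{equation}
Hence the samples remain independent given $v$, and a message changes only the
posterior of its author. Also, the law of $\tau$ is a mixture, over
environments for $j$, of the output laws of the induced channels on input
$p_j$. We delete all nodes that have probability zero under uniform samples.

\paragraph{Lower bound construction} Identify $[2k]$ with $[k]\times\{+,-\}$,
and call $x$ the \emph{index} of $(x,\pm)$. Put $\gamma=2\eps\le1/5$.
Following~\cite{Pan}, for $z\in\{-1,1\}^k$ let
\[
p_z(x,\pm)=\frac{1\pm\gamma z_x}{2k}.
\]
This distribution is at distance $\eps$ from $u$. Let $Z$ be uniform on
$\{-1,1\}^k$. Write $Q$ and $P_z$ for the laws of $\tau$ under $u$ and $p_z$,
and put $P=\E P_Z$. If a test exists, then for some value of the public coins
$P$ and $Q$ are at distance at least $0.98$. We fix such a value. By Pinsker's
inequality,
\begin{equation}\label{eq:big}
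\cD:=\KL{P}{Q}\ge1 .
\end{equation}
At the leaf $\tau$, define
\[
\bar\pi_j(x)=\frac{f_j(\tau,(x,+))+f_j(\tau,(x,-))}{\sum_af_j(\tau,a)},\qquad
\delta_j(x)=\frac{f_j(\tau,(x,+))-f_j(\tau,(x,-))}{\sum_af_j(\tau,a)},
\]
and $\xi_j=\ip{\delta_j}{z}$. Then $\bar\pi_j$ is a distribution,
$|\delta_j|\le\bar\pi_j$, and $|\xi_j|\le\|\delta_j\|_1\le1$.
By~\eqref{eq:rect},
\begin{equation}\label{eq:lr}
P_z(\tau)=Q(\tau)\prod_j(1+\gamma\xi_j).
\end{equation}
Let $P_z^{(j)}$ be the law of $\tau$ when user $j$ samples from $u$ and all
others sample from $p_z$. It is given by~\eqref{eq:lr} without the $j$th
factor. Put $P^{(j)}=\E P_Z^{(j)}$.

\paragraph{The channel information matrix} For a channel $W$, let
$\Delta_y(x)=W(y\mid(x,+))-W(y\mid(x,-))$ and
\begin{equation}\label{eq:H}
H(W)=\sum_y\frac{\Delta_y\Delta_y^T}{\sum_aW(y\mid a)} .
\end{equation}
If an environment for $j$ induces $W$ and the sample of $j$ is uniform, then
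$\E\,\delta_j\delta_j^T=H(W)/(2k)$. Since $p_z\le2u$, under any environment and
with the sample of $j$ drawn from $p_z$ we have
\begin{equation}\label{eq:norms}
\E\ip{\delta_j}{w}^2\le\frac{\op{\cW}}{k}\|w\|_2^2\quad(w\in\mathbb R^k),
\qquad \E\|\delta_j\|_2^2\le\frac{\nuc{\cW}}{k}.
\end{equation}

\paragraph{Organization} Section~\ref{sec:info} gives three bounds that hold
for every protocol. Section~\ref{sec:lower} derives the lower bounds from them.
Section~\ref{sec:upper} gives the protocol that attains the upper bounds in
Theorems~\ref{thm:comm} and~\ref{thm:bits}.

\section{Information bounds}\label{sec:info}

The first lemma lets us treat one user at a time, however their turns are
interleaved.

\begin{lemma}[Leave-one-out bound]\label{lem:loo}
$\cD\le\sum_j\KL{P}{P^{(j)}}$.
\end{lemma}
\begin{proof}
By the chain rule, $\cD$ is the sum over internal nodes $v$ of $P(v)$ times the
divergence between the laws of the next message under $P$ and $Q$. Suppose that
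$j$ owns $v$. Passing to a child changes only $f_j$, so by~\eqref{eq:rect} the
next message has the same law under $P^{(j)}$ as under $Q$. The term of $v$ is
therefore also a term in the chain rule for $\KL{P}{P^{(j)}}$, all of whose
terms are nonnegative.
\end{proof}

\begin{lemma}[Information about a coordinate]\label{lem:coord}
Let the users in a set $J$ sample from fixed laws that do not depend on $Z$,
and let the others sample from $p_Z$. For each $x\in[k]$, with $Z^{-x}$
denoting the other coordinates,
\[
\tfrac12\,\E\big[\E[Z_x\mid\tau]^2\big]\le I(Z_x;\tau\mid Z^{-x})
\le4\gamma^2\sum_{i\notin J}\E\,\delta_i(x)^2 .
\]
\end{lemma}
\begin{proof}
The left side is at most $I(Z_x;\tau)$ by Pinsker's inequality, and
$I(Z_x;\tau)\le I(Z_x;\tau\mid Z^{-x})$ by independence. Next, flipping $z_x$
multiplies the probability of $\tau$ by $\prod_{i\notin J}(1-\eta_i)$, where
\[
\eta_i=\frac{2\gamma z_x\delta_i(x)}{1+\gamma\xi_i},\qquad
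|\eta_i|\le\tfrac52\gamma|\delta_i(x)|\le\tfrac12 .
\]
The factor $1-\eta_i$ is the likelihood ratio for changing the law of user $i$
alone, so $\eta_i$ has mean zero given $Z=z$. By~\eqref{eq:ln}, the divergence
between the laws of $\tau$ before and after the flip is at most
$\sum_{i\notin J}\E[\eta_i^2\mid Z=z]$. By convexity,
$I(Z_x;\tau\mid Z^{-x})$ is at most half the average of this divergence over
$z$.
\end{proof}

Under $P_z$, the indices of the samples are independent and uniform on $[k]$.
Let $\pi_j(x)$ be the posterior probability under $P_z$ that user $j$ has index
$x$, and define
\[
\cA_z=\E_{P_z}\sum_{x}\sum_{i\ne j}\pi_i(x)^2\pi_j(x),
\]
where the inner sum is over ordered pairs. This is the expected number of pairs
with a common index, each weighted by the posterior probability of that index
for its first member. Informally, it counts the collisions that the transcript
locates.

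\begin{lemma}[Collision bound]\label{lem:coll}
Suppose that $|\delta_j(x)|\le\kappa\bar\pi_j(x)$ for all $j,x,\tau$, as is
always true for $\kappa=1$. Then $\cD\lesssim\kappa^4\eps^4\max_z\cA_z$.
\end{lemma}
\begin{proof}
Let $\hat Z^j=\E_{P^{(j)}}[Z\mid\tau]$. By~\eqref{eq:lr},
$P/P^{(j)}=1+\gamma\ip{\delta_j}{\hat Z^j}$. Bounding the divergence by the
chi-square divergence and applying Jensen's inequality, we get
\[
\KL{P}{P^{(j)}}\le\gamma^2\,\E_{P^{(j)}}\ip{\delta_j}{\hat Z^j}^2
\le\kappa^2\gamma^2\sum_x\E_{P^{(j)}}\big[\bar\pi_j(x)(\hat Z^j_x)^2\big].
\]
Fix $x$. The measure $k\bar\pi_j(x)P_z^{(j)}$ is the law of $\tau$ when user
$j$ samples uniformly from $\{(x,+),(x,-)\}$ and the others sample from $p_z$.
The factor $k\bar\pi_j(x)$ does not depend on $z$, so the posterior mean of $Z$
in this experiment is still $\hat Z^j$. Lemma~\ref{lem:coord} with $J=\{j\}$
gives
\[
\E_{P^{(j)}}\big[\bar\pi_j(x)(\hat Z^j_x)^2\big]
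\le8\gamma^2\sum_{i\ne j}\E_{P^{(j)}}\big[\bar\pi_j(x)\delta_i(x)^2\big].
\]
Finally, $P_z^{(j)}\le\frac54P_z$, and
\begin{equation}\label{eq:compare}
\pi_j(x)=\frac{\bar\pi_j(x)+\gamma z_x\delta_j(x)}{1+\gamma\xi_j}
\in\Big[\tfrac23\bar\pi_j(x),\tfrac32\bar\pi_j(x)\Big].
\end{equation}
Use $|\delta_i|\le\kappa\bar\pi_i$, sum over $x$ and $j$, and apply
Lemma~\ref{lem:loo}.
\end{proof}

\section{Fully interactive testing under information constraints}
\label{sec:lower}

\subsection{The general bound: Proof of Theorem~\ref{thm:general}}

Let $M=\sum_j\delta_j\delta_j^T$. The main ingredient is the following bound,
which we prove in the next subsection.

\begin{lemma}[Operator-norm bound]\label{lem:op}
For every $z$ and $t\ge0$, with $P_z$-probability at least $1-e^{-t}$,
\[
\op{M}\lesssim\mu\op{\cW}+\log^2k+t\log k .
\]
\end{lemma}

In this subsection, expectations are over $Z$ and $\tau\sim P_Z$. Let
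$\hat Z=\E[Z\mid\tau]$ and $I=I(Z;\tau)$. As the coordinates of $Z$ are
independent, $I\le\sum_xI(Z_x;\tau\mid Z^{-x})$. Lemma~\ref{lem:coord}
and~\eqref{eq:norms} therefore give
\begin{equation}\label{eq:learn}
I\le4\gamma^2\mu\nuc{\cW},\qquad \E\|\hat Z\|_2^2\le8\gamma^2\mu\nuc{\cW}.
\end{equation}
Put $\eta_j=\gamma\xi_j/(1+\gamma\xi_j)=1-P_Z^{(j)}/P_Z$. It has mean zero, and
$|\eta_j|\le1/4$. We have
\[
1-\frac{P^{(j)}}{P}=\E[\eta_j\mid\tau]
=\gamma\ip{\delta_j}{\hat Z}
-\gamma^2\,\E\Big[\frac{\xi_j^2}{1+\gamma\xi_j}\,\Big|\,\tau\Big].
\]
By Lemma~\ref{lem:loo}, \eqref{eq:ln}, and $\xi_j^4\le\xi_j^2$,
\[
\cD\le2\gamma^2\,\E\,\hat Z^TM\hat Z
+\frac{2\gamma^4}{(1-\gamma)^2}\sum_j\E\,\xi_j^2 .
\]
To bound the last sum, use~\eqref{eq:lr} and the other half of~\eqref{eq:ln}:
\[
I+\cD=\E\,\KL{P_Z}{Q}=-\sum_j\E\ln(1-\eta_j)
\ge\frac{\gamma^2}{3(1+\gamma)^2}\sum_j\E\,\xi_j^2 .
\]
Together these give
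\begin{equation}\label{eq:absorb}
\cD\le2\gamma^2\,\E\,\hat Z^TM\hat Z+14\gamma^2(I+\cD),
\qquad\text{where }14\gamma^2\le0.56 .
\end{equation}
Let $K=C(\mu\op{\cW}+\log^2k)$ with $C$ a large constant. Integrating the tail
in Lemma~\ref{lem:op} gives $\E(\op{M}-K)_+\le1/(100k)$. Since
$\|\hat Z\|_2^2\le k$, it follows that
$\E\,\hat Z^TM\hat Z\le K\,\E\|\hat Z\|_2^2+1/100$. Substituting this
and~\eqref{eq:learn} into~\eqref{eq:absorb}, and using~\eqref{eq:big}, we obtain
\[
1\lesssim\eps^4\mu\nuc{\cW}\big(\mu\op{\cW}+\log^2k\big).
\]
One of the two terms on the right is $\Omega(1)$, which proves
Theorem~\ref{thm:general}.\hfill$\square$

\subsection{A bound for $\op{M}$: Proof of Lemma~\ref{lem:op}}

The vectors $\delta_j$ are dependent, and~\eqref{eq:norms} controls only one
direction at a time. We split $\ip{\delta_j}{w}^2$ into scales and follow, for
each scale, the largest expected value that an environment can still obtain.

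\head{Step 1: Scales.} Let $b=\lceil\frac12\log k\rceil+1$. For $a\le b$, let
$\mathcal N_a$ be the set of vectors in the unit ball with entries in
$2^{-a}\mathbb Z$. The set $\mathcal N_b$ is a $\frac12$-net of the ball, so
$\op{M}\le4\max_{w\in\mathcal N_b}w^TMw$. For $w\in\mathcal N_b$, let
$w^{(a)}\in\mathcal N_a$ be obtained by rounding each entry toward zero. Note
that $w^{(a)}$ determines $w^{(1)},\dots,w^{(a-1)}$. Define
\[
F_{j,a}=4^{-a}\,\mathbf 1\big\{|\ip{\delta_j}{w^{(a)}}|\ge2\cdot2^{-a}\big\}
\quad(1\le a<b),\qquad
F_{j,b}=\min\{\ip{\delta_j}{w}^2,4^{-b}\}.
\]
Write $y=|\ip{\delta_j}{w}|\le1$. We have
$|\ip{\delta_j}{w-w^{(a)}}|\le2^{-a}$. So for $a<b$, the term $F_{j,a}$ equals
$4^{-a}$ if $y\ge3\cdot2^{-a}$ and vanishes if $y<2^{-a}$. It follows that
\begin{equation}\label{eq:scales}
\frac{y^2}{36}\le\sum_{a=1}^bF_{j,a}\le3y^2 .
\end{equation}

\head{Step 2: Values.} Define $V_{j,a}$ on the tree by backward induction. At a
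leaf it equals $F_{j,1}+\dots+F_{j,a}$. At a node owned by $j$ it is the mean
over the children under $P_z$. At any other node it is the maximum over the
children. Put $V_{j,0}=0$. The value at the root is the largest expectation
over environments for $j$, so~\eqref{eq:norms} and~\eqref{eq:scales} give
\begin{equation}\label{eq:root}
\sum_jV_{j,a}(\mathrm{root})\le3\mu\op{\cW}.
\end{equation}
Along the path to $\tau$, write $\Delta$ for the increment at a step. Let
\[
X_{j,a}=V_{j,a}(\mathrm{root})+\sum_{\text{steps of }j}\Delta V_{j,a}
=V_{j,a}(\tau)+\sum_{\text{other steps}}(-\Delta V_{j,a}),
\]
and $X_a=\sum_jX_{j,a}$. Every term on the far right is nonnegative. Hence
$X_a\ge0$, and $w^TMw\le36X_b$ by~\eqref{eq:scales}.

\head{Step 3: One scale.} Fix $a$, and put $h=4^{-a}$ and
$U_j=V_{j,a}-V_{j,a-1}$. By backward induction, $0\le U_j\le h$ at all nodes.
Let $N=\sum_j\sum_{\text{steps of }j}\Delta U_j$, so that
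\begin{equation}\label{eq:incr}
X_a-X_{a-1}=\sum_jU_j(\mathrm{root})+N .
\end{equation}
At a step of another user, $-\Delta U_j\le-\Delta V_{j,a}$, and so
$-\Delta(U_j^2)\le2h(-\Delta V_{j,a})$. Also $U_j(\tau)^2\le hV_{j,a}(\tau)$.
Telescoping $U_j^2$ therefore gives
\begin{equation}\label{eq:qv}
\sum_{\text{steps of }j}\big((\Delta U_j)^2+2U_j\Delta U_j\big)\le2hX_{j,a},
\end{equation}
where $U_j$ is evaluated before the step. Let $c=1/(4bh)$. The product over all
steps of $1+c(1-2cU_j)\Delta U_j$, with $j$ the speaker at that step, has mean
one. We have $0\le1-2cU_j\le1$ and $|c\Delta U_j|\le1/4$. By~\eqref{eq:ln}
and~\eqref{eq:qv}, the logarithm of the product is at least $cN-2c^2hX_a$.
Markov's inequality now shows that, for any $t_a>0$,
\begin{equation}\label{eq:one}
N\le\frac{X_a}{2b}+4b\,4^{-a}t_a
\end{equation}
except with probability $e^{-t_a}$. This event depends on $w$ only through
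$w^{(a)}$.

\head{Step 4: All scales.} Take $t_a=\|w^{(a)}\|_0\ln(2^{b+1}k)+a+1+t$, where
$\|\cdot\|_0$ counts nonzero entries. A nonzero entry has at most $2^{b+1}$
possible values. The sum of $e^{-t_a}$ over $w^{(a)}\in\mathcal N_a$ is thus at
most $(1+1/k)^ke^{-a-1-t}\le e^{-a-t}$. So with probability at least
$1-e^{-t}$, inequality~\eqref{eq:one} holds for all $a$ and all $w$. Moreover,
\[
\sum_a4^{-a}\|w^{(a)}\|_0=\sum_x\sum_{a:\,2^{-a}\le|w_x|}4^{-a}\le\tfrac43 ,
\]
so $\sum_a4^{-a}t_a\lesssim\log k+t$. Summing~\eqref{eq:incr} over the scales
up to any given one, and using~\eqref{eq:root} and~\eqref{eq:one}, we get
\[
\max_aX_a\le3\mu\op{\cW}+\tfrac12\max_aX_a+O\big(b(\log k+t)\big).
\]
Since $b\lesssim\log k$, the lemma follows.\hfill$\square$

\subsection{Local privacy: Proof of Theorem~\ref{thm:ldp}}

Every leaf is an output of some channel induced for user $j$. The values of
$f_j(\tau,\cdot)$ are therefore within a factor $e^\varrho$ of each other. So
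Lemma~\ref{lem:coll} applies with $\kappa=\tanh(\varrho/2)$, and
$\pi_i(x)\le\frac32e^\varrho/k$ by~\eqref{eq:compare}. For $i\ne j$, the
quantity $\E\sum_x\pi_i(x)\pi_j(x)$ is the probability that $i$ and $j$ share
an index, which is $1/k$. Hence $\cA_z\le\frac32e^\varrho\mu^2$, and
\eqref{eq:big} gives $1\lesssim\kappa^4\eps^4e^\varrho\mu^2$. This is the lower
bound. For $\varrho\le1$ it matches the protocol of~\cite{ACT3}.\hfill$\square$

\subsection{Counting messages: The lower bound in Theorem~\ref{thm:comm}}

Fix $z$ and work under $P_z$. We now regard the posterior $\pi_j$ as a function
of the current node $v$. Under an environment for $j$ that is consistent with
$v$, the probability that $v$ is reached and $j$ has index $x$ is at most
$1/k$. So the probability of reaching $v$, multiplied by
$\|\pi_j(v)\|_2^2\le\|\pi_j(v)\|_\infty$, is at most $1/k$. Averaging over
environments, we get the following counting bound. If at most $N$ nodes of a
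set $\mathcal V$ are consistent with any one environment for $j$, then
\begin{equation}\label{eq:count}
\sum_{v\in\mathcal V}P_z(v)\|\pi_j(v)\|_2^2\le\frac Nk .
\end{equation}
Applied to the leaves of a protocol using $\cW_\ell$, this gives
\begin{equation}\label{eq:budget}
\sum_x\sum_j\E\,\pi_j(x)^2\le2^\ell\mu .
\end{equation}

When $x$ is fixed we drop it from the notation and put
\[
R=\sum_j\pi_j,\qquad R^{-i}=R-\pi_i,\qquad R^{-ij}=R-\pi_i-\pi_j .
\]
Each $\pi_j$ is a $[0,1]$-valued martingale that starts at $1/k$, and only one
of them moves at each step. Products over distinct users are therefore
martingales, and
\begin{equation}\label{eq:var}
\E(R-\mu)^2\le\sum_j\E\,\pi_j^2 .
\end{equation}

\begin{lemma}\label{lem:messages}
For a protocol using $\cW_\ell$, we have $\cA_z\lesssim2^\ell\mu(1+\mu)$. If
$\mu\le e^{-4}$, then $\cA_z\lesssim2^\ell\mu/\log(1/\mu)$.
\end{lemma}
\begin{proof}
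Fix $x$ and let $S=\sum_{i\ne j}\pi_i\pi_j\le R^2$. For every $\theta>0$,
\begin{equation}\label{eq:split}
\sum_{i\ne j}\pi_i^2\pi_j\le\theta\sum_i\pi_i^2+S\,\mathbf 1\{R>\theta\}.
\end{equation}
With $\theta=2\mu$, the last term is at most $4(R-\mu)^2$. The first claim
follows from~\eqref{eq:var} and~\eqref{eq:budget}.

For the second, let $\psi(R)=\ln(R/\mu)-1+\mu/R$ for $R\ge\mu$, and $\psi(R)=0$
otherwise. This function is nonnegative and continuously differentiable, with
$0\le\psi'\le1/R$ and, away from $\mu$, $\psi''\le1/R^2$. The second derivative
of $S\psi(R)$ in the variable $\pi_i$ is $4R^{-i}\psi'+S\psi''\le5$. So
$S\psi(R)-\frac52\sum_i\pi_i^2$ is concave in each variable separately, and is
therefore a supermartingale. It is negative at the root, whence
\[
\E[S\psi(R)]\le\tfrac52\sum_i\E\,\pi_i^2 .
\]
If $\mu\le e^{-4}$ and $R>\sqrt\mu$, then $\psi(R)\ge\frac14\ln(1/\mu)$.
Using~\eqref{eq:split} with $\theta=\sqrt\mu$ and then~\eqref{eq:budget} gives
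$\cA_z\le2^\ell\mu\,(\sqrt\mu+10/\ln(1/\mu))$.
\end{proof}

By Lemma~\ref{lem:coll} and~\eqref{eq:big}, a test must have
$\Lambda\mu(1+\mu)\gtrsim1$. For $\Lambda\le4$ this gives
$\mu\gtrsim\Lambda^{-1/2}$. Now let $\Lambda\ge4$. If
$\mu\ge\min\{e^{-4},\Lambda^{-1/2}\}$, then already
$\mu\gtrsim(\log\Lambda)/\Lambda$. Otherwise the second bound of the lemma
gives $\Lambda\mu\gtrsim\log(1/\mu)\ge\frac12\log\Lambda$. Together with the
unconstrained bound $\Omega(\sqrt k/\eps^2)$, this proves the lower bound in
Theorem~\ref{thm:comm}.

\subsection{Counting bits: The lower bound in Theorem~\ref{thm:bits}}

To locate a collision cheaply, its two users must raise their posteriors in
alternation, with neither getting far ahead of the other. Each turn costs a
bit. The following distribution on strings governs this trade-off, both here
and in our protocol.

A \emph{run} is a string $1^{l-1}0$ with $l\ge1$. Write $y_{\le t}$ for the
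first $t$ runs of a string $y$, and $|y|$ for its length. For $m\ge1$, let
$g_m$ be the law of a concatenation of $m$ independent runs, in which the $t$th
run has length $l$ with probability
\[
(2^{m/q}-1)\,2^{-ml/q},\qquad\text{where }q=m-t+1 .
\]
We write $g_m(y_{\le t})$ for the probability of a prefix.

\begin{lemma}[Run identity]\label{lem:runs}
For every string $y$ made of $m$ runs,
\[
m|y|-\frac\alpha2m^2\le\sum_{t=1}^m\log\frac1{g_m(y_{\le t})}
\le m|y|-\frac\alpha2m^2+m .
\]
Moreover, the mean of $|y|$ under $g_m$ is $\alpha m+O(1)$.
\end{lemma}
\begin{proof}
The $t$th run appears in $q=m-t+1$ of the prefixes. So the sum equals
$m|y|-m\sum_{q=1}^m\varphi(q/m)$, where $\varphi(s)=s\log(2^{1/s}-1)$. This
function decreases from $1$ to $0$ on $(0,1]$, and
$s\varphi'(s)=\varphi(s)-(1-2^{-1/s})^{-1}$. Integration by parts gives
$\int_0^1\varphi=\alpha/2$. Hence $\sum_q\varphi(q/m)$ lies between
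$\alpha m/2-1$ and $\alpha m/2$. The mean of $|y|$ is
$\sum_q(1-2^{-m/q})^{-1}$, which is $m$ times a Riemann sum for $\alpha$ with a
monotone integrand in $[1,2]$.
\end{proof}

\begin{lemma}\label{lem:bits}
Let $d$ be an integer with $1\le d\le\ell$ and $d^2/\alpha+6d\le\log(1/\mu)$.
Every $\ell$-bit blackboard protocol satisfies
$\cA_z\lesssim d^2\,2^{\ell-d}\mu$.
\end{lemma}
\begin{proof}
At each node, give the label $1$ to a child of conditional probability at least
$1/2$, and the label $0$ to the other child, if there is one. A step with label
$1$ at most doubles $\pi_i(x)$. Call the first $\ell-d$ bits of a user
\emph{early} and the remaining ones \emph{late}.

We give a weight $\omega(v)$ to certain nodes $v$ that directly follow a bit of
user $i$. If the bit is early, $\omega(v)=2$. If it is late and has label $0$,
the labels of the late bits of $i$ so far form a string $y$ of $t$ runs, for
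some $t\le d$, and we put $\omega(v)=\sum_{m=t}^dg_m(y)$. An environment for
$i$ is consistent with at most $2^{\ell-d+1}$ nodes of the first kind, and with
at most $2^{\ell-d}$ nodes of the second kind for each $y$. The weights of all
strings $y$ add up to at most $d^2$. By~\eqref{eq:count},
\begin{equation}\label{eq:weights}
\sum_v\omega(v)P_z(v)\|\pi_i(v)\|_2^2\le(d^2+4)\,2^{\ell-d}/k ,
\end{equation}
where the sum is over the weighted nodes of user $i$.

Fix $x$. Give each triple $(i,j,\tau)$ with $i\ne j$ the \emph{mass}
$P_z(\tau)\pi_i\pi_j$. By the martingale property, the triples with given $i,j$
whose path passes through $v$ have total mass $P_z(v)\pi_i(v)\pi_j(v)$. We
discard two kinds of triples.

\head{One user gets far ahead.} Discard a triple if its path contains a
weighted node $v$ of user $i$ at which $R^{-i}\le\omega(v)\pi_i$, or likewise
for $j$. The discarded mass is at most
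$2\sum_i\sum_v\omega(v)P_z(v)\pi_i(v)^2$. Summed over $x$, this is
$O(d^22^{\ell-d}\mu)$ by~\eqref{eq:weights}.

\head{Other users become likely.} Let $\theta=2^{d+1}\mu$. Discard a triple if
$R^{-ij}\ge\theta$ somewhere on its path. This cannot happen before the first
time $\sigma$ at which $R\ge2\mu$. Since $\pi_i\pi_jR^{-ij}$ is a nonnegative
martingale, optional stopping bounds the discarded mass by
\[
\frac1\theta\,\E\Big[\mathbf 1\{\sigma<\infty\}\sum_{i,j,l\text{ distinct}}
(\pi_i\pi_j\pi_l)(\sigma)\Big].
\]
At time $\sigma$, the users other than the last speaker contribute less than
$2\mu$ to $R$. The inner sum is thus at most
$3(2\mu)^2R\le6\mu R^2\le24\mu(R-\mu)^2$. By~\eqref{eq:var}
and~\eqref{eq:budget}, the discarded mass summed over $x$ is at most
$12\cdot2^{\ell-d}\mu$.

\head{The remaining triples.} Along the path of such a triple, let $Y$ be the
running maximum of $\pi_i$, $\pi_j$, and $\theta$. Initially $Y=\theta$, and
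always $R^{-i}\le2Y$. Consider a bit of user $i$.
\begin{itemize}
\item If it is early, then afterwards $\pi_i<R^{-i}/2$, so $Y$ does not grow.
\item If it is late with label $1$, then $Y$ at most doubles.
\item If it is late with label $0$, then afterwards $\pi_i<2Y/\omega(v)$, with
$Y$ evaluated before the step.
\end{itemize}
Suppose that $m$ late bits of $i$ have label $0$, and let $y$ be the string of
late labels up to the last of them. At the $t$th such bit,
$\omega(v)\ge g_m(y_{\le t})$. By Lemma~\ref{lem:runs}, the bits of $i$
increase $\log Y$ by at most
\[
d+md-\frac\alpha2m^2+m\le\frac{d^2}{2\alpha}+2d .
\]
The same holds for $j$. At the leaf, therefore,
$R\le3Y\le6\mu\,2^{d^2/\alpha+5d}\le6\cdot2^{-d}$.

The contribution of a triple to $\cA_z$ is its mass times $\pi_i\le1$. So the
discarded triples contribute $O(d^22^{\ell-d}\mu)$. The remaining ones
contribute at most $6\cdot2^{-d}\sum_x\sum_i\E\,\pi_i(x)^2\le6\cdot2^{\ell-d}\mu$.
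\end{proof}

For bounded $\Lambda$, the lower bound in Theorem~\ref{thm:bits} follows from
that in Theorem~\ref{thm:comm}. So let $\Lambda$ be large, and put
$d_*=\sqrt{\alpha\log\Lambda}$. We may assume that $\mu\le2^{d_*}/\Lambda$,
that is, $\log(1/\mu)\ge d_*^2/\alpha-d_*$. Since $\alpha\le2$ and
$\ell\ge\log\Lambda$, the integer $d=\lfloor d_*\rfloor-7$ satisfies the
hypotheses of Lemma~\ref{lem:bits}. Lemma~\ref{lem:coll} and~\eqref{eq:big}
give $1\lesssim\Lambda\mu\,d^22^{-d}$, so
$\mu\gtrsim2^{d_*}/(\Lambda\log\Lambda)$. Together with the unconstrained
bound, this proves the lower bound in Theorem~\ref{thm:bits}.

\section{A separation between sequentially and fully interactive protocols}
\label{sec:upper}

\paragraph{Sketch of the scheme} Arrange part of the domain in square grids,
large enough that most rows and columns contain no sample. Half of the users
announce their row, and the other half their column. A row user whose column
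was announced by nobody is in no collision with a column user, and drops out.
Column users do the same. Each departure can cause others, so after a few
rounds little remains except the collisions, which can then be counted cheaply.
When bits are counted, saying ``I am still here'' should carry more information
about the sample. We arrange this by attaching a random string to each cell.

\paragraph{The scheme} A \emph{pattern law} is a distribution $G$ on binary
strings that all consist of $r$ runs and all have the same length $L$. Define
\[
\zeta=\max_{y\in\operatorname{supp}G}\ \prod_{t=1}^{r-1}
\Big(\frac{G(y_{\le t})}{12}\Big)^2 .
\]
Let $B=\lceil C_1/\eps^4\rceil$ for a large constant $C_1$. Let $s\ge1$ be an
integer with $Bs^2\le2k$, and put $\beta=1/(12s)$.

The public coins select a uniformly random set $\mathcal X\subseteq[2k]$ of
size $Bs^2$ and arrange it as the cells of $B$ grids of size $s\times s$. They
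attach an independent pattern $y(x)\sim G$ to each cell $x$. They also
designate a $\mathrm{Poisson}(2k\beta)$ number of \emph{row users} and,
independently, as many \emph{column users} in distribution. By Markov's
inequality, $O(k/s)$ users suffice for this except with probability $1/1000$,
and we ignore that event. The numbers $N_x$ and $N_x'$ of row and column users
holding $x$ are then independent Poisson variables with mean
$\beta_x=2k\beta\,p(x)$. A \emph{line} is a row or a column.

\begin{enumerate}
\item Each designated user announces either that their sample lies outside
$\mathcal X$, or its grid and line: the row for a row user, the column for a
column user. Those inside $\mathcal X$ are \emph{live}.
\item For $t=1,\dots,r$, first all live row users speak and then all live
column users. A live user holding $x$ looks for a \emph{witness}. This is a
live user of the other kind who announced a line through $x$ and whose runs so
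far form a prefix of $y(x)$. If there is a witness, the user writes the $t$th
run of $y(x)$. Otherwise the user writes $1$s until they have written $L$ bits
in this step, and ceases to be live.
\item In each grid $g$, let $\mathcal R$ and $\mathcal C$ be the sets of rows
and columns announced by users who are still live, and let $Y_g$ be the number
of these users. If both sets are nonempty, the public coins pick a uniform cell
$x\in\mathcal R\times\mathcal C$, and each live user of the grid says whether
they hold $x$. Let $\hat C_g$ be $|\mathcal R||\mathcal C|$ times the product
of the numbers of row users and column users who say yes. If either set is
empty, $\hat C_g=0$.
\end{enumerate}
A turn in Step~2 ends with a $0$ or with the user's $L$th bit, so everyone can
tell who is live. The server computes
\[
\hat T=\sum_g\hat C_g-\beta\sum_{x\in\mathcal X}(N_x+N'_x)+\beta^2|\mathcal X| ,
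\]
where the middle sum is known from Step~1. Let $E=\eps^2B/144$. The server
rejects if $\hat T\ge E/4$ or $\sum_gY_g^6>C_2B$, for a constant $C_2$.

\begin{proposition}\label{prop:test}
There are absolute constants $C_1,C_2$ such that, if
$s\zeta\log^{12}(2s)\le1$, the scheme solves $(2k,\eps)$-uniformity testing
with $O(k/s)$ users.
\end{proposition}

\paragraph{Detailed argument} We need to analyze the removal process only under
the uniform distribution.

\begin{lemma}\label{lem:survive}
If $p=u$ and $s\zeta\log^{12}(2s)\le1$, then $\E\,Y_g^6=O(1)$.
\end{lemma}
\begin{proof}
We work within one grid. It contains a Poisson number of users with mean $s/6$,
and each line is announced by a Poisson number of users with mean $1/12$. Say
that user $i$ \emph{points to} $i'$ if they are of different kinds and the line
announced by $i'$ contains the sample of $i$.

Let $\mathcal S$ be the set of users from whom an infinite sequence of pointers
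starts. Every member of $\mathcal S$ points to a member of $\mathcal S$. Given
the kinds and the announced lines, the other coordinates of the samples are
independent and uniform on $s$ values. A given set of $m$ users therefore has
this closure property with probability at most $(m/s)^m$. Hence
\[
\Pr[|\mathcal S|=m]\le\frac{(s/6)^m}{m!}\Big(\frac ms\Big)^m
\le\Big(\frac e6\Big)^m ,
\]
and $\E|\mathcal S|^6=O(1)$.

Now let $i_0$ be live at the end of Step~2. Take the witness of its last turn,
then the witness of that user's most recent turn, and so on. This gives users
$i_0,\dots,i_{2r-2}$, each pointing to the next, such that the pattern at the
cell of $i_h$ agrees with the pattern at the cell of $i_0$ on the first
$r-\lceil h/2\rceil$ runs. Suppose that two of these users hold the same cell.
If they are of the same kind, they point to the same users. If not, they point
to each other. In both cases $i_0\in\mathcal S$.

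Call such a sequence a \emph{chain} if its cells are distinct. Distinct cells
have independent patterns and independent numbers of users. Choosing the users
in order, we see that the expected number of chains is at most $(s/6)\zeta$.
Likewise, the expected number of sets of $m$ chains on disjoint cells is at
most $(s\zeta/6)^m/m!$.

Form the multigraph whose vertices are the $2s$ lines and which has, for each
user, an edge joining the row and column of their cell. Let $K$ be the largest
number of edges in a component, and let $J$ be the number of components that
contain a chain. We have shown that $Y_g\le|\mathcal S|+KJ$. Chains in
different components use disjoint cells, so
$\Pr[J\ge m]\le(s\zeta/6)^m/m!$ and $\E J^{12}\lesssim s\zeta$. The number of
edges in the component of a given line is dominated by the total progeny of a
Galton--Watson process with $\mathrm{Poisson}(1/6)$ offspring, which has an
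exponential tail. A union bound over the lines gives
$\E K^{12}\lesssim\log^{12}(2s)$. By the Cauchy--Schwarz inequality,
$\E(KJ)^6\lesssim\sqrt{s\zeta\log^{12}(2s)}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
By Lemma~\ref{lem:survive} and Markov's inequality, we can fix $C_2$ so that
$\sum_gY_g^6\le C_2B$ with probability at least $0.999$ when $p=u$. We show
that every other failure has probability tending to zero as $C_1\to\infty$,
uniformly in all parameters. Note that $E^2\gtrsim C_1B$ and $E\gtrsim C_1$.

A row user and a column user who hold the same cell are always witnesses for
each other. So, whatever $p$ is, all users at a cell with $N_xN_x'>0$ stay
live. Condition on the samples and on all coins used before Step~3. The
variables $\hat C_g$ are then independent, with means
$\sum_{x\in g}N_xN_x'\le Y_g^2$, and $0\le\hat C_g\le Y_g^4$. Hence $\hat T$
has conditional mean
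\[
T=\sum_{x\in\mathcal X}(N_x-\beta)(N_x'-\beta)
\]
and conditional variance at most $\sum_gY_g^6$. The probability that
$\sum_gY_g^6\le C_2B$ and yet $|\hat T-T|\ge E/8$ is at most
$64C_2B/E^2=O(1/C_1)$.

Given $\mathcal X$, the mean of $T$ is
$\Gamma=\sum_{x\in\mathcal X}(\beta_x-\beta)^2$. Its variance is
\[
\sum_{x\in\mathcal X}\big(\beta_x^2+2\beta_x(\beta_x-\beta)^2\big)
\lesssim B+\Gamma+\Gamma^{3/2},
\]
where we used $\beta_x\le\beta+|\beta_x-\beta|$ and
$\beta^2|\mathcal X|=B/144$. If $p=u$, then $\Gamma=0$, and $T\le E/8$ except
with probability $O(1/C_1)$. So the server accepts.

Suppose that $p$ is $\eps$-far from $u$. The numbers $(1-2kp(x))_+\in[0,1]$
have average at least $\eps$ over $[2k]$, so their squares have average at
least $\eps^2$. By Chebyshev's inequality for sampling without replacement,
these squares sum to at least $\eps^2|\mathcal X|/2$ over $\mathcal X$, except
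with probability $4/(\eps^2|\mathcal X|)\le4/C_1$. On this event
$\Gamma\ge E/2$. Chebyshev's inequality then gives $T\ge3\Gamma/4\ge3E/8$,
except with probability $O(C_1^{-1/2})$. So either $\sum_gY_g^6>C_2B$ or
$\hat T\ge E/4$, and the server rejects.
\end{proof}

\paragraph{Choice of parameters} For bounded $\Lambda$, the protocol
of~\cite{ACT2} gives the upper bounds in Theorems~\ref{thm:comm}
and~\ref{thm:bits}. So assume that $\Lambda$ exceeds a large constant. Then so
does $\eps^2\sqrt k\ge\sqrt\Lambda$. Below, $c$ is a small constant and $C$ a
large one. Both choices of $s$ satisfy $1\le s\le\Lambda$ and $Bs^2\le2k$.

\head{The upper bound in Theorem~\ref{thm:comm}.} Let $G$ be the point mass at
the string $0^r$, with $r=\lceil C\log\Lambda\rceil$, and let
\[
s=\big\lfloor c\min\{\eps^2\sqrt k,\ \Lambda/\log\Lambda\}\big\rfloor .
\]
Then $\zeta=12^{-2(r-1)}$, so Proposition~\ref{prop:test} applies. Under any
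environment, a user's messages are determined by the first announcement
together with either the round in which they drop out or their final answer.
This leaves at most $1+Bs(r+2)\le2^\ell$ possibilities, so the scheme uses
$\cW_\ell$. It needs $O(k/s)=O(\sqrt k/\eps^2+k(\log\Lambda)/\Lambda)$
users.\hfill$\square$

\head{The upper bound in Theorem~\ref{thm:bits}.} Let
$d=\lceil\sqrt{\alpha\log\Lambda}+C\log\log\Lambda\rceil$ and
$m=\lfloor d/\alpha\rfloor$. Under $g_m$, the length $|y|$ is a sum of
independent geometric variables, each with success probability at least $1/2$.
Its mean is $d+O(1)$ by Lemma~\ref{lem:runs}, and its variance is $\Theta(m)$.
By the central limit theorem, each of the intervals $[d-\sqrt m,d]$ and
$[d,d+\sqrt m]$ has probability $\Omega(1)$. The law of $|y|$ is log-concave,
hence unimodal, and so $\Pr[|y|=d]=\Omega(1/\sqrt m)$.

Let $G$ be the law of $y\sim g_m$ conditioned on $|y|=d$, with one more $0$
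appended. Thus $r=m+1$ and $L=d+1$. For $t\le m$ we have
$G(y_{\le t})\lesssim\sqrt m\,g_m(y_{\le t})$, so Lemma~\ref{lem:runs} gives
\[
\log\frac1\zeta\ge2md-\alpha m^2-O(m\log m)\ge\frac{d^2}{\alpha}-O(d\log d).
\]
For $C$ large, this is at least $\log\Lambda+12\log\log(2\Lambda)$. So
Proposition~\ref{prop:test} applies with
\[
s=\big\lfloor c\min\{\eps^2\sqrt k,\ \Lambda2^{-d}\}\big\rfloor .
\]
Each user writes at most $\lceil\log(Bs+1)\rceil+d+2\le\ell$ bits. The number
of users is $O(k/s)=O(\sqrt k/\eps^2+k2^d/\Lambda)$, which is the claimed
bound.\hfill$\square$

\end{document}
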